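\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{duke}{Duke's Theorem}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathfrak{h}}
\newcommand{\FD}{\mathscr{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hei}{\mathrm{ht}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On heights of singular moduli]{On heights of singular moduli:\\ a short proof of T\'afula's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
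T\'afula showed that, as $D\to-\infty$ through fundamental discriminants,
\[ \frac{L'}{L}(1,\chi_D)=\frac16\,\hei(j(\tau_D))-\frac12\log|D|+C+o(1),\qquad C=-1.057770\ldots. \]
We give a short proof. Subtracting $2\pi\Im(z)$ from $\log^+|j(z)|$ in the cusp leaves a bounded function, to which Duke's theorem applies in its qualitative form. The subtracted term is summed over Heegner points by the hyperbola method. The proof does not use Kronecker's limit formula, and $C$ is evaluated by hand.
\end{abstract}
\maketitle

\section{Introduction}

Granville and Stark \cite{GS} derived the absence of Siegel zeros for odd characters from the uniform $abc$-conjecture by comparing class numbers with the size of singular moduli. Their comparison involves the sum $\sum_{(a,b,c)}1/a$ over the reduced forms of a fundamental discriminant $D<0$, and the quantity
\[ \mathcal{L}_D:=\frac12\log|D|+\frac{L'}{L}(1,\chi_D), \]
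where $\chi_D$ is the character of $\Q(\sqrt D)$. Let $\Z[\tau_D]$, with $\Im(\tau_D)>0$, be the ring of integers of this field, $h(D)$ its class number, and $\hei$ the absolute logarithmic height. Templier \cite[\S2]{Tem2} observed that $\hei(j(\tau_D))\sim6\mathcal{L}_D$, and T\'afula found the constant term.

\begin{thm}[T\'afula {\cite[Theorem 1.1]{Taf}}]\label{main}
As $D\to-\infty$ through fundamental discriminants,
\begin{equation}\label{eqA}
 \frac{L'}{L}(1,\chi_D)=\frac16\,\hei(j(\tau_D))-\frac12\log|D|+C+o(1),
\end{equation}
where $C=-1.057770\ldots$. Moreover,
\begin{equation}\label{eqB}
 h(D)=\left(\frac{1+O(1/\log|D|)}{1+2\frac{L'}{L}(1,\chi_D)/\log|D|}\right)\frac{\pi}{3}\,\frac{\sqrt{|D|}}{\log|D|}\sum_{(a,b,c)}\frac1a .
\end{equation}
\end{thm}

This note gives a simpler proof of Theorem \ref{main}. We do not revisit the conditional applications to Siegel zeros in \cite{Taf}, since such zeros have now been excluded \cite{OAI}; see \cite{Gra} for the resulting bounds on $\frac{L'}{L}(1,\chi_D)$. Those results are not used here.

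\subsection{The approach through the limit formula}
The proof in \cite{Taf} uses Kronecker's limit formula to write $\mathcal{L}_D$, up to a constant, as the average of $-\log(y|\eta(z)|^4)$ over Heegner points $z=x+iy$. It then applies Duke's equidistribution theorem to the difference between this function and $\frac16\log^+|j(z)|$. The constant $C$ comes from three integrals, one of them evaluated by computer.

That difference grows like $\log y$ in the cusp, so weak convergence of measures does not suffice: one also needs to bound the number of Heegner points high in the cusp. This step is not carried out in \cite{Taf}. It can be supplied by the method of Templier \cite[\S4]{Tem1}, who treats smooth functions of logarithmic growth using incomplete Eisenstein series, the theorems of Burgess and Siegel, and a spectral expansion.

\subsection{The approach of this note}
We compare $\log^+|j|$ with $2\pi y$ instead. On the fundamental domain, put
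\begin{equation}\label{phi}
 \phi(z):=\log^+|j(z)|-2\pi y\,\one_{y>1}.
\end{equation}
This function is \emph{bounded}, so its average over Heegner points converges by Duke's theorem. The sum of $y$ over the Heegner points with $y>1$ is a partial sum of the Dirichlet series $\zeta(s)L(s,\chi_D)/\zeta(2s)$ at $s=1$, and one application of the hyperbola method evaluates it. These two steps give \eqref{eqA} with
\begin{equation}\label{Cdef}
 C=\log2-\gamma+2\frac{\zeta'}{\zeta}(2)-\frac16\int_{\FD}\phi\dd\nu,
\end{equation}
where $\gamma$ is Euler's constant and $\nu$ is the hyperbolic probability measure.

Duke's theorem is still needed for \eqref{eqA}, but not for \eqref{eqB}. The other deep inputs are the theorems of Burgess and Siegel, which are also the usual means of treating the continuous spectrum in Duke's theorem. The limit formula appears only in Appendix \ref{app}, which converts \eqref{Cdef} into the expression for $C$ given in \cite{Taf}.

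The ingredients have precedents. Duke \cite{Duk06} studied traces of singular moduli by removing the growing part of $j$ before applying equidistribution. Goldfeld and Schinzel \cite{GoS} related the sum of $1/a$ over forms with small $a$ to the Siegel zero. Our hyperbola argument is, with $\mu^2*\chi_D$ in place of $1*\chi_D$, the one by which Templier \cite[\S3]{Tem1}, following Iwaniec, proves $\mathcal{L}_D\gg\log|D|$. In computing $C$ we use a variant of Rohrlich's modular Jensen formula \cite{Roh}, and we apply Koebe's theorem as Burgos Gil, Menares and Rivera-Letelier do in \cite{BMR}.

\begin{ntt}
Throughout, $D<-4$ is a fundamental discriminant, $\chi=\chi_D$, $h=h(D)$ and $X=\frac12\sqrt{|D|}$. Note that $X$ is not an integer. Implied constants are absolute unless indicated, and $\mu$ is the M\"obius function.
\end{ntt}

\section{Definitions and notation}

\subsection{Heegner points}
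Let $\FD$ be the standard fundamental domain for $\SL_2(\Z)$ in the upper half-plane $\uhp$, and let $\mathrm{d}\nu=\frac3\pi y^{-2}\dd x\dd y$. A positive definite form $(a,b,c)$ with $b^2-4ac=D$ is \emph{reduced} if $-a<b\le a<c$ or $0\le b\le a=c$. There are $h$ reduced forms, and Dirichlet's class number formula \cite[Ch.~6]{Dav} reads
\begin{equation}\label{cnf}
 h=\frac{2X}{\pi}L(1,\chi),\qquad\text{that is,}\qquad \frac{\pi X}{3h}=\frac{\zeta(2)}{L(1,\chi)}.
\end{equation}
The points $\tau=(-b+\sqrt D)/2a\in\FD$ attached to the reduced forms make up the set $\Lambda_D$ of \emph{Heegner points}. They satisfy $\Im(\tau)=X/a$.

Let $r(a)$ be the number of $b\in(-a,a]$ with $b^2\equiv D\pmod{4a}$. It counts the primitive ideals $a\Z+\frac{-b+\sqrt D}{2}\Z$ of norm $a$. Every nonzero ideal is uniquely a positive integer times a primitive ideal, so
\begin{equation}\label{conv}
 \sum_{a\ge1}\frac{r(a)}{a^s}=\frac{\zeta(s)L(s,\chi)}{\zeta(2s)},\qquad\text{that is,}\qquad r(a)=\sum_{mn=a}\mu^2(m)\chi(n).
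\end{equation}
If $a<X$, then each such $b$ gives a reduced form, because $c=(b^2-D)/4a\ge X^2/a>a$. Hence
\begin{equation}\label{cusp}
 \sum_{\tau\in\Lambda_D,\ \Im(\tau)>1}\Im(\tau)=X\sum_{a\le X}\frac{r(a)}{a}.
\end{equation}

\subsection{Singular moduli and heights}
By the theory of complex multiplication \cite[\S\S11, 13]{Cox}, $j(\tau_D)$ is an algebraic integer of degree $h$ whose conjugates are the $j(\tau)$ with $\tau\in\Lambda_D$. Thus
\begin{equation}\label{height}
 \hei(j(\tau_D))=\frac1h\sum_{\tau\in\Lambda_D}\log^+|j(\tau)|,
\end{equation}
where $\log^+t=\log\max\{1,t\}$. The $q$-expansion of $j$ gives
\begin{equation}\label{jsize}
 |j(z)|=e^{2\pi y}+O(1)\qquad(z\in\FD).
\end{equation}
In particular, the function $\phi$ of \eqref{phi} is bounded on $\FD$.

\section{On \texorpdfstring{$\frac{L'}{L}(1,\chi)$}{L'/L(1,chi)} and forms with small first coefficient}

Put $c_0:=\gamma-2\frac{\zeta'}{\zeta}(2)$. The sum in \eqref{cusp} is evaluated by the following result.

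\begin{prop}\label{hyp}
As $D\to-\infty$, uniformly for $|D|^{0.44}\le T\le|D|^{1/2}$,
\[ \frac{\zeta(2)}{L(1,\chi)}\sum_{a\le T}\frac{r(a)}{a}=\log T+\frac{L'}{L}(1,\chi)+c_0+o(1). \]
\end{prop}

\subsection{Classical estimates}
For every $\eps>0$ and $t\ge1$, the theorems of Burgess \cite{Bur} and Siegel \cite[Ch.~21]{Dav} state respectively that
\begin{equation}\label{BS}
 \sum_{n\le t}\chi(n)\ll_\eps t^{1/2}|D|^{3/16+\eps},\qquad L(1,\chi)\gg_\eps|D|^{-\eps}.
\end{equation}
Also, since $\mu^2(m)=\sum_{d^2\mid m}\mu(d)$, we have for $t\ge1$
\begin{equation}\label{sqf}
 \sum_{m\le t}\frac{\mu^2(m)}{m}=\sum_{d\le\sqrt t}\frac{\mu(d)}{d^2}\bigg(\log\frac{t}{d^2}+\gamma+O\Big(\frac{d^2}{t}\Big)\bigg)=\frac{\log t+c_0}{\zeta(2)}+O(t^{-1/2}).
\end{equation}

\subsection{Proof of Proposition \ref{hyp}}
Let $U=|D|^{0.42}$ and $\delta=|D|^{-0.01}$. Since $3/16<1/5$ and $|D|^{1/5}U^{-1/2}=\delta$, Burgess's bound and partial summation give
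\begin{equation}\label{tails}
 \sum_{U<n\le V}\frac{\chi(n)}{n}\ll\delta\quad(U\le V\le\infty),\qquad \sum_{n>U}\frac{\chi(n)\log n}{n}\ll\delta\log|D|.
\end{equation}
By \eqref{conv},
\[ \sum_{a\le T}\frac{r(a)}{a}=\sum_{n\le U}\frac{\chi(n)}{n}\sum_{m\le T/n}\frac{\mu^2(m)}{m}+\sum_{m\le T/U}\frac{\mu^2(m)}{m}\sum_{U<n\le T/m}\frac{\chi(n)}{n}. \]
The second term is $O(\delta\log|D|)$ by \eqref{tails}. By \eqref{sqf}, the first term is
\[ \frac1{\zeta(2)}\sum_{n\le U}\frac{\chi(n)}{n}\big(\log T+c_0-\log n\big)+O\big(\sqrt{U/T}\big), \]
and $\sqrt{U/T}\le\delta$. Extending this sum to all $n$ by \eqref{tails}, we obtain
\[ \zeta(2)\sum_{a\le T}\frac{r(a)}{a}=L(1,\chi)(\log T+c_0)+L'(1,\chi)+O(\delta\log|D|). \]
Now divide by $L(1,\chi)$, which is $\gg|D|^{-0.005}$ by Siegel's theorem.\hfill$\square$

\section{From the cusp to \texorpdfstring{$\hei(j(\tau_D))$}{ht(j(tau D))}}

We recall Duke's theorem, evaluate the constant \eqref{Cdef}, and prove Theorem \ref{main}. Subsection \ref{ssC} serves only to find the digits of $C$.

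\subsection{Equidistribution}
We need only weak convergence, with no rate.

\begin{duke}[{\cite[Theorem 1]{Duk88}}]
As $D\to-\infty$, the uniform probability measure on $\Lambda_D$ converges weakly to $\nu$. Equivalently, if $f$ is bounded on $\FD$ and continuous outside a closed $\nu$-null set, then
\[ \frac1h\sum_{\tau\in\Lambda_D}f(\tau)\longrightarrow\int_{\FD}f\dd\nu. \]
\end{duke}

\subsection{The value of \texorpdfstring{$C$}{C}}\label{ssC}
Let $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$, where $q=e^{2\pi iz}$, and put
\[ G(z):=\log\big(y|\eta(z)|^4\big)=\log y-\frac\pi3y+4\sum_{n\ge1}\log|1-q^n|. \]
As $G$ is $\SL_2(\Z)$-invariant, it is a continuous function of $j\in\C$. Write $M(R)$ for its mean value on the circle $|j|=R$.

\begin{lem}\label{jensen}
$\displaystyle\frac16\int_{\FD}\phi\dd\nu=-1-M(1)$.
\end{lem}

\begin{proof}
We have $-\frac1{2\pi}(\partial_x^2+\partial_y^2)G\dd x\dd y=\frac16\dd\nu$. So $G$ is superharmonic in the $j$-plane, with Riesz measure $\frac16\nu$. (The branch values $0$ and $1728$ carry no mass, since $G$ is bounded near them.) For $R>1$, Jensen's formula gives
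\[ M(1)-M(R)=\frac16\int_1^R\nu\{|j|<t\}\frac{\mathrm{d}t}{t}=\frac16\int_{|j|<R}\big(\log R-\log^+|j|\big)\dd\nu. \]
Take $R=e^{2\pi Y}$ and let $Y\to\infty$. By \eqref{jsize}, $y=Y+O(1/R)$ on the curve $|j|=R$ in $\FD$. Therefore, up to errors $o(1)$,
\[ M(R)=\log Y-\frac\pi3Y,\qquad \frac16\int_{|j|<R}\log R\dd\nu=\frac\pi3Y\Big(1-\frac{3}{\pi Y}\Big),\qquad \frac16\int_{|j|<R}2\pi y\,\one_{y>1}\dd\nu=\log Y. \]
Combining these gives $\frac16\int_{|j|<R}\phi\dd\nu=-1-M(1)+o(1)$.
\end{proof}

\begin{lem}\label{digits}
The constant \eqref{Cdef} satisfies $-1.0577707<C<-1.0577701$.
\end{lem}

\begin{proof}
Let $\rho=e^{2\pi i/3}$ and $w=(z-\rho)/(z-\bar\rho)$. Since $1-|w|^2=4y\,\Im(\rho)/|z-\bar\rho|^2$, the function $H=G-\log(1-|w|^2)$ is harmonic on $\uhp$. The component of $\{|j|<1728\}$ containing $\rho$ is a threefold cover of the disc $|j|<1728$, branched only at $\rho$. Its deck group is the stabilizer of $\rho$, which preserves $H$ and multiplies $w$ by cube roots of unity. So on this disc $w^3$ is a univalent function of $j$, and $H$ is a harmonic function of $j$. By the mean value property,
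\begin{equation}\label{mean}
 M(1)=G(\rho)+\big(\text{mean of $\log(1-|w|^2)$ on $|j|=1$}\big).
\end{equation}

At $\rho$ we have $q=-e^{-\pi\sqrt3}$, and the series for $G$ gives $G(\rho)=-1.03351927\ldots$. The classical identity $(\mathrm{d}j/\mathrm{d}z)^6=(2\pi i)^6j^4(j-1728)^3\eta^{24}$ shows that $|\mathrm{d}j^{1/3}/\mathrm{d}z|=\frac{2\pi}{3}\sqrt{1728}\,|\eta(\rho)|^4$ at $\rho$, while $|\mathrm{d}w/\mathrm{d}z|=1/(2\Im(\rho))$ there. Hence $|w^3/j|\to\lambda^{-3}$ as $j\to0$, where
\[ \lambda=32\sqrt3\,\pi\,e^{G(\rho)}=61.94535\ldots. \]
Koebe's growth theorem says that if $f$ is univalent on $|t|<t_0$ and $f(0)=0$, then $|f(t)|/|tf'(0)|$ lies between the two numbers $(1\pm|t|/t_0)^{-2}$. So on $|j|=1$, the value $|w|^2$ lies between the two numbers $\lambda^{-2}(1\pm\frac1{1728})^{-4/3}$, whence
\[ 0.0002604<-\log(1-|w|^2)<0.0002609. \]
By Lemma \ref{jensen}, $C=1+\log2-c_0+M(1)$. Since $\frac{\zeta'}{\zeta}(2)=-0.56996099\ldots$, we have $1+\log2-c_0=-0.02399047\ldots$, and the claim follows from \eqref{mean}.
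\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{height}, \eqref{phi}, \eqref{cusp} and \eqref{cnf}, we have the exact identity
\begin{equation}\label{split}
 \frac16\,\hei(j(\tau_D))=\frac{\zeta(2)}{L(1,\chi)}\sum_{a\le X}\frac{r(a)}{a}+\frac1{6h}\sum_{\tau\in\Lambda_D}\phi(\tau).
\end{equation}
By Proposition \ref{hyp} with $T=X$, the first term on the right is $\mathcal{L}_D-\log2+c_0+o(1)$. The function $\phi$ is bounded, and continuous off the line $y=1$, so by Duke's theorem the second term is $\frac16\int_{\FD}\phi\dd\nu+o(1)$. This proves \eqref{eqA} with the constant \eqref{Cdef}, and $C=-1.057770\ldots$ by Lemma \ref{digits}.

For \eqref{eqB}, note that the reduced forms with $a>X$ contribute at most $h/X$ to $\sum_{(a,b,c)}1/a$. So \eqref{cnf} and Proposition \ref{hyp} with $T=X$ give
\[ \frac{\pi X}{3h}\sum_{(a,b,c)}\frac1a=\mathcal{L}_D+O(1). \]
Since $r(a)\ge0$, the same proposition with $T=|D|^{0.44}$ gives $\mathcal{L}_D\ge0.06\log|D|-O(1)$. Thus $\mathcal{L}_D+O(1)=\mathcal{L}_D\big(1+O(1/\log|D|)\big)$, and solving for $h$ yields \eqref{eqB}.\hfill$\square$

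\begin{xrem}
Granted Duke's theorem, \eqref{split} shows that \eqref{eqA} is \emph{equivalent} to the case $T=X$ of Proposition \ref{hyp}. Any proof of \eqref{eqA} therefore also establishes that estimate.
\end{xrem}

\appendix
\section{On the two expressions for \texorpdfstring{$C$}{C}}\label{app}

In \cite{Taf} the constant is written as $\kappa_1-\kappa_2+\kappa_3+\gamma-\log2$, where $\kappa_1$, $\kappa_2$, $\kappa_3$ are the $\nu$-integrals over $\FD$ of
\[ \frac\pi3y-\frac16\log^+|j|,\qquad\log y,\qquad-4\log|\eta|-\frac\pi3y, \]
respectively. We check that this is the number \eqref{Cdef}. Since
\[ \kappa_1-\kappa_2+\kappa_3=-\frac16\int_{\FD}\phi\dd\nu-\int_{\FD}\Big(G+\frac\pi3y\,\one_{y>1}\Big)\dd\nu, \]
we must show that the last integral equals $c_1:=2\big(\gamma-\log2-\frac{\zeta'}{\zeta}(2)\big)$.

Let $E(z,s)=\sum\Im(gz)^s$, summed over $g\in\SL_2(\Z)$ modulo upper triangular matrices on the left. For $z\in\FD$, only the identity coset can have $\Im(gz)>1$. Hence, for $s>1$, unfolding gives
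\[ \frac\pi3\int_{\FD}\big(E(z,s)-y^s\one_{y>1}\big)\dd\nu=\int_0^1y^{s-2}\dd y=\frac1{s-1}. \]
So the function $\frac\pi3E(z,s)-\frac1{s-1}-\frac\pi3y^s\one_{y>1}$ has $\nu$-integral zero. By the Fourier expansion of $E$, it is $O(1+|\log y|)$ on $\FD$, uniformly for $1<s\le2$. By Kronecker's limit formula (see \cite[\S2]{Tem1}), it tends to $c_1-G(z)-\frac\pi3y\,\one_{y>1}$ as $s\to1$. Dominated convergence completes the check.

\end{document}
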